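# The embedded contact homology of prequantization bundles, by reduction modulo large primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson and Weiler computed the embedded contact homology (ECH) of every prequantization bundle over a closed surface. We give a short proof of their theorem, which also works over $\mathbb Z$. In place of the circle symmetry we use a subgroup of large prime order $p$. Ordinary transversality then suffices, and the ECH differential is divisible by $p$. Since $p$ is arbitrary, the differential vanishes.

## 1. Introduction

Let $\pi:Y\to\Sigma$ be a principal $S^1=\mathbb R/\mathbb Z$ bundle of Euler number $e=-n<0$ over a closed oriented surface of genus $g$. Put $\chi=2-2g$. Let $R$ generate the circle action. Let $\lambda$ be a connection form with $\lambda(R)=1$ and $d\lambda=\pi^*\omega$, where $\omega$ is an area form of total area $n$. Put $\xi=\ker\lambda\cong\pi^*T\Sigma$.

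The fiber generates the torsion subgroup $\mathbb Z/n$ of $H_1(Y)$, and the quotient is $H_1(\Sigma)$. We write torsion classes as integers $\Gamma\in\{0,\dots,n-1\}$. The class $c_1(\xi)$ is torsion.

Let $e_-,h_1,\dots,h_{2g},e_+$ be a basis of $H_*(\Sigma;\mathbb Z)$ in degrees $0,1,\dots,1,2$. As in [NW], the exterior algebra is taken in the graded sense. Thus $\Lambda^MH_*(\Sigma)$ has as a basis the monomials
$$\mu=e_-^{m_-}h_1^{m_1}\cdots h_{2g}^{m_{2g}}e_+^{m_+},\qquad m_\pm\ge0,\quad m_i\in\{0,1\},\quad m_-+\textstyle\sum_i m_i+m_+=M .$$
The homological degree of $\mu$ is $|\mu|=\sum_i m_i+2m_+=M+m_+-m_-$.

**Theorem.** *Take coefficients in $\mathbb Z$ or in $\mathbb Z_2$. If $\Gamma\in H_1(Y)$ is not torsion, then $ECH_*(Y,\xi,\Gamma)=0$. If $\Gamma\in\{0,\dots,n-1\}$, then*
$$ECH_*(Y,\xi,\Gamma)\cong\bigoplus_{d\ge0}\Lambda^{\Gamma+nd}H_*(\Sigma).$$
*A monomial $\mu\in\Lambda^{\Gamma+nd}H_*(\Sigma)$ has $\mathbb Z_2$-grading $|\mu| \bmod 2$ and relative $\mathbb Z$-grading*
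$$-ed^2+(\chi+2\Gamma+e)d+|\mu| . \tag{1}$$
*For $\Gamma=0$, this is the absolute grading in which the empty set has degree zero. In particular, $\bigoplus_\Gamma ECH_*(Y,\xi,\Gamma)\cong\Lambda^*H_*(\Sigma)$ as $\mathbb Z_2$-graded modules.*

### Previous work

Over $\mathbb Z_2$ this is the main theorem of Nelson and Weiler [NW, Theorem 1.1], which completes and refines the thesis of Farris [F]. Their idea is that the circle action should prevent non-cylindrical curves from contributing to the differential. However, $S^1$-invariant almost complex structures need not be regular.

They therefore use domain-dependent almost complex structures over Deligne–Mumford spaces. To return to ordinary ones they carry out a bifurcation analysis, using refined writhe formulas and obstruction bundle gluing. A direct limit in filtered Seiberg–Witten theory then removes the long Reeb orbits.

One can also approach these groups through the isomorphism of ECH with Heegaard Floer homology and the surgery calculations of Ozsváth–Szabó [OS, §5.2] and Park; see the introduction of [C]. Recently Chen [C] determined the $U$-module structure over $\mathbb Q$ when $e<\chi$ and either $\Gamma=0$ or $\Gamma>2g-2$. He uses ECH cobordism maps, wall crossing, and the direct limit argument of [NW].

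### What is new

The contribution of this paper is the proof, which rests on three observations.

1. The group $\mathbb Z/p\subset S^1$ acts freely on $Y$, so an invariant curve has Euler characteristic divisible by $p$. Below a fixed action and for large $p$, it must be a cylinder, which is automatically regular. All other curves are regular for a generic invariant almost complex structure, and they come in groups of $p$.
2. The hyperelliptic involution reverses signs, so the cylinders cancel.
3. An elementary linking estimate shows that long orbit sets have large ECH index.

The proof needs no domain-dependent structures, handleslide analysis, cobordism maps, direct limits or Heegaard Floer theory. It does not even need to identify the holomorphic cylinders. It uses no result of [NW] or [F]. Its inputs are the general facts in §2. The statement over $\mathbb Z$, which [NW] proves for $g=0$, comes at no extra cost.

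The perturbation by a perfect Morse function and the idea of exploiting the circle action come from [F, NW]. Transversality with a finite symmetry group is a familiar tool in Floer theory [FHS, KS]. The expression of the ECH index through linking and rotation numbers appears in [H2, CGHHL].

## 2. Background

We use the conventions of [H1]. Let $\lambda'$ be a nondegenerate contact form for $\xi$, and let $J$ be a $\lambda'$-compatible almost complex structure on $\mathbb R_s\times Y$.

An *orbit set* is a finite product $\alpha=\prod\alpha_i^{m_i}$ of distinct simple Reeb orbits. It is a *generator* if $m_i=1$ whenever $\alpha_i$ is hyperbolic. The $\mathbb Z_2$-grading of a generator is the parity of its number of positive hyperbolic orbits. Let $\mathcal M^J(\alpha,\beta)$ be the space of holomorphic currents from $\alpha$ to $\beta$. For generic $J$, the coefficient $\langle\partial\alpha,\beta\rangle$ is the signed count, modulo $\mathbb R$, of those with ECH index $I=1$.

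A *curve* will mean a connected, somewhere injective, finite energy $J$-holomorphic curve other than a trivial cylinder. Its Fredholm index is
$$\operatorname{ind}(u)=-\chi(u)+2c_\tau(u)+\sum_{\text{positive ends}}CZ_\tau-\sum_{\text{negative ends}}CZ_\tau , \tag{2}$$
where $\chi(u)$ is the Euler characteristic of its punctured domain.

**(A) Invariance.** Over $\mathbb Z$, the homology of the ECH complex in class $\Gamma$ is isomorphic, as a relatively graded group, to $\widehat{HM}^{-*}(Y,\mathfrak s_\xi+PD(\Gamma))$ [T]. In particular it does not depend on $\lambda'$ or on the generic $J$. The group $\widehat{HM}^*(Y,\mathfrak s)$ is a diffeomorphism invariant, and it vanishes for all but finitely many $\mathfrak s$ [KM, §3.1].

**(B) Index inequality** [H1, §§3.4, 3.9]. For every $J$ and every curve, $\operatorname{ind}(u)\le I(u)$. If equality holds, the ends of $u$ satisfy the ECH partition conditions.

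**(C) Generic regularity** [D], [W2, Theorem 8.1]. Prescribe $J$ along finitely many Reeb orbits. For generic such $J$, every curve is regular.

**(D) Automatic regularity.** Let $u$ be a genus zero curve with $q$ ends of even Conley–Zehnder index. If $\operatorname{ind}(u)=2-q>0$, then $u$ is immersed and regular, for every $J$. Indeed, the $\xi$-component of $du$ has at most $(\operatorname{ind}(u)-2+q)/2=0$ zeros [HWZ, §5], so [W1, Theorem 1] applies.

**(E) Signs** [BM], [HT2, §9]. Fix a parametrization of each simple orbit and a trivialization of $\xi$ along it. An immersed curve $u$ has a Cauchy–Riemann operator $D_u$ on its normal bundle. Ordering the ends and choosing asymptotic markers identifies the limits of $D_u$ with the asymptotic operators of the orbits.

A system of coherent orientations orients the determinant line of every operator with such data at its ends. This orientation is preserved by isomorphisms of the data and is continuous under deformations.

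If $u$ is regular of index one, then $\ker D_u$ is spanned by the normal component of $\partial_s$. The sign $\epsilon(u)=\pm1$ records whether this vector is positive. A current consisting of $u$ and trivial cylinders is counted with sign $\epsilon(u)$, times a permutation sign from the ordering of the positive hyperbolic orbits.

**(F) Low index currents.** Call $J$ *$A$-regular* if every curve whose positive ends have total action less than $A$ is regular. Then every current below this action has $I\ge0$, with equality only for unions of trivial cylinders. If $I=1$, the current is $C_0\sqcup u$, where $C_0$ consists of trivial cylinders and $u$ is an embedded curve with $\operatorname{ind}(u)=I(u)=1$. This is [H1, Proposition 3.7], whose proof uses only the regularity of the components of the current.

The definition of ECH imposes more genericity conditions on $J$ than $A$-regularity. The following standard lemma lets us ignore them.

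**Lemma 1.** *Let $J$ be $A$-regular. Let $\alpha,\beta$ be generators of action less than $A$, in the same torsion class, with index difference one. Then $\mathcal M^J(\alpha,\beta)/\mathbb R$ is finite. Its signed count equals $\langle\partial\alpha,\beta\rangle$ for every generic $J'$ close enough to $J$.*

*Proof.* This is the compactness argument which shows that $\partial$ is defined [H1, §5.3], [HT1, §7]. Let $J_\nu\to J$, with each $J_\nu$ generic or equal to $J$, and take $C_{0,\nu}\sqcup u_\nu\in\mathcal M^{J_\nu}(\alpha,\beta)$. After passing to a subsequence, $C_{0,\nu}$ and the ends of $u_\nu$ are fixed. By (2), so is the genus, because $c_1(\xi)$ is torsion. Hence a subsequence of $u_\nu$ converges to a $J$-holomorphic building [BEHWZ].

By (F) and additivity of $I$, the building consists of one embedded index one curve and branched covers of trivial cylinders. These covers have $\operatorname{ind}\ge0$ [HT1, Lemma 1.7]. So they all have index zero, and there are no nodes. The partition conditions for $u_\nu$ exclude a top or bottom level made of index zero branched covers [H1, §§3.9, 5.3].

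The limit is therefore a single regular curve. The implicit function theorem and the continuity in (E) finish the proof. ∎

## 3. Long orbit sets have large index

Let $\alpha=\prod\alpha_i^{m_i}$ have torsion homology class, and let $\tau$ trivialize $\xi$ along it. Let $\alpha^\tau$ be the push-off of $\alpha$ in the direction $\tau$. Choose $k\geq 1$ and a 2-chain $Z$ with $\partial Z=k\alpha$. Define rational numbers
$$c_\tau(\alpha)=\tfrac1k c_\tau(Z),\qquad Q_\tau(\alpha)=\operatorname{lk}(\alpha,\alpha^\tau)=\tfrac1k Z\cdot\alpha^\tau,$$
$$I(\alpha)=c_\tau(\alpha)+Q_\tau(\alpha)+\sum_i\sum_{l=1}^{m_i}CZ_\tau(\alpha_i^l).$$
These do not depend on $k$ or $Z$, because $c_1(\xi)$ and $[\alpha]$ are torsion. Any relative class from $\alpha$ to $\beta$ has relative Chern number $c_\tau(\alpha)-c_\tau(\beta)$ and relative self-intersection $Q_\tau(\alpha)-Q_\tau(\beta)$. So its ECH index is $I(\alpha)-I(\beta)$.

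**Lemma 2.** *There are $\delta_0,c>0$ with the following property. Suppose the Reeb field of $\lambda'$ is a positive multiple of $X=R+V$, where $V$ is a section of $\xi$ with $\|V\|_{C^1}<\delta_0$. Then every orbit set $\alpha$ with torsion class satisfies*
$$I(\alpha)\ge \frac{M^2}{2n}-cM,\qquad\text{where } M=\int_\alpha\lambda .$$

*Proof.* Put $\delta=\|V\|_{C^1}$ and assume it is small. Constants in $O(\cdot)$ are independent of $\lambda'$ and $\alpha$. Parametrize $\alpha_i$ by the flow of $X$, with period $T_i$, so that $M=\sum m_iT_i$.

Fix a metric on $\Sigma$ and pull its Levi-Civita connection back to $\xi$. Let $w_i\in\mathbb R$ be the number of turns that $\tau$ makes along $\alpha_i$ relative to a parallel frame. Steps 1–3 show that
$$Q_\tau(\alpha)=\frac{M^2}{n}+\sum_i m_i^2w_i+O(\delta M^2). \tag{3}$$

*Step 1: smoothing $\alpha$.* Let $W\subset\xi$ be the disc bundle of a fixed radius smaller than the injectivity radius of $\Sigma$. For $v\in W_x$, let $E(v)\in Y$ be the endpoint of the horizontal lift, starting at $x$, of the geodesic with initial velocity $d\pi(v)$. Write $R^h$ and $X^h$ for the parallel lifts of $R$ and $X$ to $W$. The map $E$ is $S^1$-equivariant, so $dE(R^h)=R$. It is also the identity on the zero section. Therefore
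$$dE(X^h(v))=X(E(v))+O(\delta|v|). \tag{4}$$

The discs $D_y=E(W_y)$ are local sections of $\pi$. So they are uniformly transverse to $X$, and a trajectory of $X$ takes time at least $1/2$ to return to one of them. In particular $T_i\ge1/2$.

Let $W_\alpha$ be the union of the solid tori $W|_{\alpha_i}$, with weights $m_i$. Then $E:W_\alpha\to Y$ is a local diffeomorphism with uniformly bounded inverse derivative. The preimages of $y$ correspond to the points of $\alpha\cap D_y$, so their total weight is at most $2M$.

Let $\psi$ be the angular form of the connection on $\xi\setminus0$, with integral one around each fiber circle. Put $\eta=\rho(|v|)\psi$, where $\rho$ is a cutoff supported in $W$ and equal to $1$ near $0$. The form $\Theta=-d\eta$ extends smoothly over the zero section and has fiber integral one. It is pulled back from $T\Sigma$, so $\Theta(R^h,\cdot)=0$. Also $\eta(X^h)=0$ and $|\eta|=O(1/|v|)$.

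Push forward from $W_\alpha$ by summing over weighted preimages, and set $a=E_*\eta$ and $B=E_*\Theta$. Then $B$ is smooth and $da=\alpha-B$ as currents. The properties just listed and (4) give
$$a(X)=O(\delta M),\qquad B=O(M),\qquad i_RB=O(\delta M),$$
$$\int_Y\lambda\wedge B=\int_{W_\alpha}E^*\lambda\wedge\Theta=M+O(\delta M).$$
In the first estimate, each preimage contributes $\eta\big(X^h+O(\delta|v|)\big)=O(\delta)$.

*Step 2: a primitive of $B$.* Since $[\alpha]$ is torsion, $B$ is exact. Its Hodge primitive $b_0$ is $O(M)$ in $W^{1,4}$, and hence in $C^0$. Let $\varphi_t$ be the circle action, and let a bar denote the average over it. By Cartan's formula,
$$b=\bar b_0-\int_0^1(1-t)\,\varphi_t^*(i_RB)\,dt=\bar b_0+O(\delta M)$$
is another primitive of $B$.

The function $\kappa=\bar b_0(R)$ satisfies $d\kappa=-i_R\bar B=O(\delta M)$. Moreover
$$\int_Y\kappa\,\lambda\wedge d\lambda=\int_Y\bar b_0\wedge d\lambda=\int_Y\lambda\wedge B=M+O(\delta M).$$
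Since $\int_Y\lambda\wedge d\lambda=n$, we get $\kappa=M/n+O(\delta M)$ everywhere. Hence $b(X)=M/n+O(\delta M)$.

*Step 3: linking.* We have $d(a+b)=\alpha$, so $Q_\tau(\alpha)=\int_{\alpha^\tau}(a+b)$ by Stokes' theorem. Near $\alpha_i$, the form $a$ is $m_i\psi$ plus a smooth form coming from the other preimages. That smooth form is $O(\delta M)$ on $X$. The integral of $\psi$ over $\alpha_i^\tau$ is $w_i$. Letting the push-off distance tend to zero gives (3).

*Step 4: the other terms.* The curvature of $\xi$ is a fixed exact 2-form, so Stokes' theorem gives
$$c_\tau(\alpha)=\sum_i m_iw_i+O(M).$$
The linearized flow of $R$ is parallel transport. So the linearized flow of $X$ on $TY/X\cong\xi$ turns vectors at speed $O(\delta)$ relative to a parallel frame. Thus $CZ_\tau(\alpha_i^l)=-2lw_i+O(\delta lT_i+1)$. Using $\sum m_i\le2M$, we obtain
$$\sum_i\sum_{l=1}^{m_i}CZ_\tau(\alpha_i^l)=-\sum_i(m_i^2+m_i)w_i+O(\delta M^2+M).$$
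When we add the three terms, the $w_i$ cancel. This leaves $I(\alpha)=M^2/n+O(\delta M^2+M)$, which proves the lemma. ∎

## 4. Symmetric contact forms

**The involution.** Build $\Sigma$ from a disc by attaching $2g$ bands along antipodal pairs of boundary arcs, and then capping off the single boundary circle. The half-turn of the disc extends to an involution $\iota$ of $\Sigma$ that acts on every handle by a half-turn.

Choose an $\iota$-invariant Morse function $H$ whose critical points are the centers of the handles, with $H(x)$ equal to the Morse index at each critical point $x$. The critical points are exactly the fixed points of $\iota$, and $d\iota=-1$ at each. We call $\gamma_x=\pi^{-1}(x)$ a *critical fiber*. We name the critical fibers $e_-,h_1,\dots,h_{2g},e_+$, according to the index of $x$.

Choose an $\iota$-invariant complex structure $j$ on $\Sigma$ and a fixed point $x_0$. Then $\iota$ lifts to an involution of $\mathcal O(-nx_0)$. So it lifts to an involution of $Y$ commuting with $S^1$, which we also call $\iota$. Connection forms with positive curvature form a convex set. By Gray's theorem we may therefore replace $\lambda$ by $(\lambda+\iota^*\lambda)/2$ and assume $\iota^*\lambda=\lambda$.

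**The contact forms.** Fix a degree bound $K$. Choose a positive integer $L$ such that
$$\frac{M^2}{2n}-cM>K\quad\text{and}\quad\frac{M^2+\chi M}{n}-M>K\qquad\text{for all real } M\ge L. \tag{5}$$

The Reeb field of $(1+\varepsilon H)\lambda$ is a positive multiple of $R+\varepsilon\widetilde X_H/(1+\varepsilon H)$. Here $\omega(X_H,\cdot)=dH$, and $\widetilde X_H$ is the horizontal lift. From now on, $\tau$ is the constant trivialization of $\xi|_{\gamma_x}=\gamma_x\times T_x\Sigma$. Choose $\varepsilon\in(0,1/(4L))$ small and generic, so that the following hold.

* The hypothesis of Lemma 2 on $V$ holds.
* Every Reeb orbit of action at most $L+1$ covers a critical fiber. This is possible because the periods of nonconstant closed orbits of $X_H$ are bounded below.
* All covers of critical fibers are nondegenerate, the $h_i$ are positive hyperbolic, the $e_\pm$ are elliptic, and
$$CZ_\tau(\gamma_x^l)=H(x)-1\qquad(1\le l\le L). \tag{6}$$
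This is possible because the linearized flow along $\gamma_x$ is the linearization of $X_H$ at $x$, run slowly. At $e_\pm$ it is a small rotation of sign $\pm$, which we take to be irrational.

Let $p$ be a prime and let $G=\mathbb Z/p\subset S^1$. The finite group generated by $G$ and $\iota$ acts freely away from the critical fibers. Apply the usual generic perturbation argument in the quotient of that open set. It gives a nondegenerate contact form $\lambda_p$ for $\xi$ which

* is invariant under $G$ and $\iota$;
* agrees with $(1+\varepsilon H)\lambda$ to second order along the critical fibers;
* is so close to $(1+\varepsilon H)\lambda$ that the three properties above persist and $\lambda_p/\lambda<1+1/(2L)$.

**The generators.** Call an orbit set of $\lambda_p$ *short* if its action is less than $A=L+\frac12$. The short orbit sets are exactly the products of critical fibers with total multiplicity $M\le L$.

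A section of $\pi$ over the complement of one point of $\Sigma$ has as its boundary $n$ times a fiber. It meets every other fiber once, and its relative Chern number is $\chi$. So two fibers have linking number $1/n$, and a fiber has $c_\tau=\chi/n$. Together with (6), this gives for every short orbit set
$$c_\tau(\alpha)=\frac{\chi M}{n},\qquad I(\alpha)=\frac{M^2+\chi M}{n}+m_+-m_- . \tag{7}$$

We use (7) to define $I(\mu)$ for every monomial $\mu$. An orbit set that is not short has $\int_\alpha\lambda>L$. So Lemma 2 and (5) give the following.

**Corollary 3.** *The generators of $\lambda_p$ with torsion class and $I\le K$ are exactly the monomials $\mu$ with $I(\mu)\le K$. They are all short.*

## 5. The differential is divisible by $p$

**Proposition 4.** *For every sufficiently large prime $p$, there is a generic $\lambda_p$-compatible almost complex structure such that $\partial\alpha\equiv0\pmod p$ for every short generator $\alpha$.*

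The differential decreases action, so $\partial\alpha$ involves only short generators. If $g=0$, these all have even $\mathbb Z_2$-grading and there is nothing to prove. Assume $g\ge1$ for the rest of this section.

Let $\mathcal J$ be the space of $\lambda_p$-compatible almost complex structures that equal $\pi^*j$ on $\xi$ along the critical fibers. It is path connected, and $G$ and $\iota$ act on it. Each cover of a critical fiber has the same asymptotic operator for all $J\in\mathcal J$. This operator has constant coefficients in the trivialization $\tau$.

Call a curve *short* if its positive ends form a short orbit set. Then so do its negative ends.

**Lemma 5 (signs).** *Let $J\in\mathcal J$, and let $u$ be a short, immersed, regular curve of index one. Then $\epsilon(\phi u)=\epsilon(u)$ for $\phi\in G$, and $\epsilon(\iota u)=-\epsilon(u)$. Here the almost complex structure and the ordering of the ends are carried along by the map.*

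*Proof.* Put $\sigma=1$ if $\phi\in G$, and $\sigma=-1$ if $\phi=\iota$. The map $\phi$ rotates each critical fiber, and $d\phi$ acts on $\xi$ along it by the scalar $\sigma$ in the trivialization $\tau$. So $\sigma\,d\phi$ is an isomorphism of normal bundles that intertwines $D_u$ with $D_{\phi u}$ and respects the trivializations at the ends.

It moves the asymptotic markers along the fibers. Since the asymptotic operators have constant coefficients, we can slide the markers back continuously without changing these operators. By (E), the map $\sigma\,d\phi:\ker D_u\to\ker D_{\phi u}$ therefore preserves orientations. It sends $\partial_s$ to $\sigma\partial_s$. ∎

**Lemma 6 (cylinders).** *Let $J\in\mathcal J$ be arbitrary.*

*(a) A short curve whose domain is a cylinder runs from some $\gamma_x^l$ to some $\gamma_y^l$. It has index $H(x)-H(y)>0$, and it is immersed and regular.*

*(b) If $H(x)-H(y)=1$, then the signed count $N_J(x,y)$, modulo $\mathbb R$, of cylinders from $\gamma_x$ to $\gamma_y$ is zero.*

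*Proof.* (a) Since $g\ge1$, the fiber is a central element of infinite order in $\pi_1(Y)$. So the cylinder has one positive and one negative end, of equal multiplicity. The action strictly decreases, so $H(x)>H(y)$. By (2), (6) and (7), the index is $H(x)-H(y)$. If the index is one, exactly one end is even. If it is two, neither end is even. In both cases (D) applies.

(b) No orbit set has action strictly between those of $\gamma_y$ and $\gamma_x$, and both orbits are simple. So these cylinders cannot break, and their moduli space modulo $\mathbb R$ over a path in $\mathcal J$ is compact. By (a), it is a finite covering of the path. Hence $N_J(x,y)$ does not depend on $J$. Lemma 5 gives $N_{\iota_*J}(x,y)=-N_J(x,y)$, so this integer is zero. ∎

**Lemma 7 (transversality).** *Let $p$ be sufficiently large.*

*(a) For $G$-invariant $J\in\mathcal J$, every short curve with $G$-invariant image is a cylinder.*

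*(b) There is a $G$-invariant $J\in\mathcal J$ that is $A$-regular.*

*Proof.* (a) Let $u$ be a short curve. By (6) and (7), the ends of $u$ determine $I(u)$ and every term on the right side of (2) except $\chi(u)$. There are finitely many possible lists of ends. So (B) bounds $-\chi(u)$ from above, independently of $p$ and $J$. Also $\chi(u)\le1$. Take $p$ larger than the resulting bound on $|\chi(u)|$.

Suppose the image of $u$ is $G$-invariant. Since $u$ is somewhere injective, the action of $G$ lifts to its domain. The lifted action is free, because $G$ acts freely on $Y$. Thus $p$ divides $\chi(u)$, which forces $\chi(u)=0$. The domain has at least one puncture, so it is a cylinder.

(b) The form $\lambda_p$ descends to a nondegenerate contact form on the closed manifold $Y/G$. Apply (C) there, with the values prescribed by $\mathcal J$ along the critical fibers. Let $J\in\mathcal J$ be the pullback.

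Let $u$ be a short curve. If its image is $G$-invariant, it is regular by (a) and Lemma 6(a). Otherwise, since $p$ is prime, its $p$ translates under $G$ are distinct curves. They meet in at most countably many points, so the projection of $u$ to $\mathbb R\times(Y/G)$ is still somewhere injective. This projection is regular by the choice of $J$. It has the same linearized operator as $u$, so $u$ is regular. ∎

*Proof of Proposition 4.* Take $J$ as in Lemma 7(b). Let $\alpha,\beta$ be homologous short generators with $I(\alpha)-I(\beta)=1$. There are finitely many such pairs. So by Lemma 1, it suffices to show that $p$ divides the signed count of $\mathcal M^J(\alpha,\beta)/\mathbb R$. Write its elements as $C_0\sqcup u$, as in (F). The group $G$ acts on this finite set, and it preserves signs by Lemma 5.

First consider the elements where $u$ is not a cylinder. Suppose that a generator of $G$ sends $u$ to its translate by $s_0\in\mathbb R$. Then $u$ equals its translate by $ps_0$, so $s_0=0$. This contradicts Lemma 7(a). Hence $G$ acts freely on these elements, and they contribute a multiple of $p$.

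Now suppose that $u$ is a cylinder. By Lemma 6(a), it runs from $\gamma_x^l$ to $\gamma_y^l$ with $H(x)-H(y)=1$. One of these orbits is hyperbolic, so $l=1$ because $\alpha$ and $\beta$ are generators. Thus $\alpha=\gamma_x\zeta$ and $\beta=\gamma_y\zeta$, where $x$, $y$ and the orbit set $\zeta$ are determined by $\alpha$ and $\beta$. Conversely, every cylinder from $\gamma_x$ to $\gamma_y$, together with $\mathbb R\times\zeta$, lies in $\mathcal M^J(\alpha,\beta)$. So these elements contribute $\pm N_J(x,y)=0$. ∎

## 6. Proof of the theorem

We first work over $\mathbb Z$.

**Torsion classes.** Fix $\Gamma\in\{0,\dots,n-1\}$. The monomials in class $\Gamma$ are those with $M=\Gamma+nd$ for some $d\ge0$. Substituting in (7) gives
$$I(\mu)-I(e_-^\Gamma)=nd^2+(\chi+2\Gamma-n)d+|\mu|, \tag{8}$$
which is the expression (1). For $k\in I(e_-^\Gamma)+\mathbb Z$, let $r_k$ be the number of these monomials with $I(\mu)=k$. Each $r_k$ is finite, and there is a least $k_0$ with $r_{k_0}\neq0$.

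Take any $K\ge k_0+1$ and any sufficiently large prime $p$. Corollary 3 and Proposition 4 give an ECH complex $C_*$ in class $\Gamma$, graded by $I$, such that
$$C_k=\mathbb Z^{r_k}\quad\text{and}\quad\partial C_k\subset p\,C_{k-1}\qquad\text{for all }k\le K. \tag{9}$$

By (A), these complexes all have the same homology up to a shift of grading. There is in fact no shift. Indeed, by (9) the homology vanishes below degree $k_0$, and in degree $k_0$ it surjects onto $(\mathbb Z/p)^{r_{k_0}}\ne0$. So the groups $\mathcal H_k=H_k(C_*)$ do not depend on $K$ or $p$. By (9) they are finitely generated.

Fix $k$ and take $K\ge k+1$. Choose $p$ large enough that, in addition, neither $\mathcal H_k$ nor $\mathcal H_{k-1}$ has $p$-torsion. The universal coefficient theorem and (9) give
$$\operatorname{rank}\mathcal H_k=\dim_{\mathbb F_p}H_k(C_*\otimes\mathbb F_p)=r_k=\operatorname{rank}C_k .$$
Hence the differentials into and out of $C_k$ have rank zero. The chain groups are free, so both differentials vanish. Thus $\mathcal H_k=C_k$ is freely generated by the monomials of index $k$.

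The relative grading is (8). For $\Gamma=0$ it gives the empty set degree zero. The number of positive hyperbolic orbits in $\mu$ is $m_1+\dots+m_{2g}\equiv|\mu|\pmod2$, which gives the $\mathbb Z_2$-grading.

**Non-torsion classes.** If $\Gamma$ is not torsion, then $\mathfrak s=\mathfrak s_\xi+PD(\Gamma)$ has non-torsion Chern class $c_1(\xi)+2PD(\Gamma)$. Its Poincaré dual has nonzero image in $H_1(\Sigma)$. This image has an infinite orbit under the powers of a suitable Dehn twist.

The Dehn twist preserves the Euler class, so it lifts to an orientation-preserving diffeomorphism of $Y$. Therefore infinitely many spin$^c$ structures have Floer group isomorphic to $\widehat{HM}^*(Y,\mathfrak s)$. By (A) this group is zero, and so $ECH_*(Y,\xi,\Gamma)=0$.

**Coefficients in $\mathbb Z_2$.** The integral complexes and their homology groups are free. The universal coefficient theorem therefore gives the same result, with the same gradings, over $\mathbb Z_2$. ∎
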